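\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate,hyperref}
\allowdisplaybreaks
\newcommand{\md}{\mathrm{d}}
\newcommand{\veps}{\varepsilon}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\VD}{\textup{VD}}
\newcommand{\VP}{\textup{V($\Phi$)}}
\newcommand{\UHK}{\textup{UHK($\Psi$)}}
\newcommand{\HK}{\textup{HK($\Psi$)}}
\newtheorem{mythm}{Theorem}[section]
\newtheorem{myprop}[mythm]{Proposition}
\newtheorem{mylem}[mythm]{Lemma}
\newtheorem{mycor}[mythm]{Corollary}
\theoremstyle{definition}
\newtheorem{myrmk}[mythm]{Remark}

\begin{document}

\title{\Large\bf Logarithmic Gradient Estimate for the Heat Kernel on Fractal-Like Cable Systems and Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the gradient of the logarithm of the heat kernel on cable systems, and on manifolds with Ricci curvature bounded below, assuming only volume doubling and a sub-Gaussian upper bound. The estimate is sharp at all scales on the Vicsek and the Sierpi\'nski cable systems. In the strongly recurrent case, we also show that the upper bound of the heat kernel implies the lower one.
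\end{abstract}

\section{Introduction}\label{sec_intro}

Positive constants are denoted by $c,C,C_1,\ldots$, and their values may vary from line to line. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$.

On a complete Riemannian manifold with non-negative Ricci curvature, the natural gradient estimates for the heat equation are logarithmic. Besides the inequality of Li and Yau \cite{LY86}, one has the inequality of Hamilton \cite{Ham93} (see \cite{Kot07} for the non-compact case): a solution with $0<u\le A$ satisfies
\begin{equation}\label{eqn_Ham}
|\nabla\log u|^2\le\frac1t\log\frac Au.
\end{equation}
For the heat kernel, this gives $|\nabla_y\log p_t(x,y)|\lesssim t^{-1/2}+d(x,y)/t$. In the absence of curvature bounds, a Gaussian estimate of $\nabla p_t$ amounts to a reverse H\"older inequality for harmonic functions, see \cite{CJKS20}. Still in the Gaussian scaling, the recent preprint \cite{LYD26} relates Li--Yau inequalities on Dirichlet spaces to doubling and weak Bakry--\'Emery estimates.

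Our subject is spaces which look like fractals in the large scale. A cable system is a graph whose edges have been replaced by unit intervals, see Section \ref{sec_cable}. Fix $\beta\ge2$ and let
$$\Psi(r)=\max\{r^2,r^\beta\},\qquad\Upsilon(R,t)=\max\Big\{\frac{R^2}{t},\Big(\frac{R^\beta}{t}\Big)^{\frac1{\beta-1}}\Big\},\qquad V_t(x)=V(x,\Psi^{-1}(t)),$$
where $V(x,r)$ is the measure of the ball $B(x,r)$. The function $\Upsilon$ is comparable to the function $\sup_{s>0}(R/s-t/\Psi(s))$ used in \cite{DRY23}. The condition \VD{} is $V(x,2r)\lesssim V(x,r)$. The stronger condition \VP{} is $V(x,r)\asymp\Phi(r)$, where $\Phi(r)=\max\{r,r^\alpha\}$ and, as in \cite{DRY23}, $\beta\le\alpha+1$. The condition \UHK{} is
$$p_t(x,y)\le\frac{C}{V_t(x)}e^{-c\Upsilon(d(x,y),t)},$$
and \HK{} requires in addition the opposite inequality, with other constants.

Devyver, Russ and Yang \cite[Theorem 1.1]{DRY23} considered cable systems satisfying \VP, \UHK{} and a generalized reverse H\"older inequality GRH($\Phi,\Psi$) for harmonic functions. They proved that
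\begin{equation}\label{eqn_GHK}
|\nabla_yp_t(x,y)|\le\frac Cte^{-c\Upsilon(d(x,y),t)},
\end{equation}
which is their estimate GHK($\Phi,\Psi$) written with the help of \VP. They verified GRH($\Phi,\Psi$) on the Vicsek and the Sierpi\'nski cable systems; see \cite{GS26} for p.c.f.\ self-similar sets and \cite{BC24} for the Vicsek set itself. The strongest later result known to us is due to Gao and Yang \cite{GY24}. In the strongly recurrent case $\alpha<\beta$, they derived GRH($\Phi,\Psi$) and \eqref{eqn_GHK} from \VP{} and the \emph{two-sided} bound \HK. Under \HK, both papers also state their conclusion as
\begin{equation}\label{eqn_old}
|\nabla_yp_t(x,y)|\le C_1\frac{\Phi(\Psi^{-1}(t))}{t}\,p_{C_2t}(x,y).
\end{equation}
Because of the constant $C_2$, the resulting bound for $\nabla\log p_t$ is exponentially large in $\Upsilon$.

Our first main result needs no reverse H\"older inequality, no lower bound, no volume regularity and no recurrence, and its conclusion is logarithmic. Let $P_t$ be the heat semi-group and
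\begin{equation}\label{eqn_G}
G(y,t)=\int_0^t\frac{\md s}{V_s(y)}.
\end{equation}

\begin{mythm}\label{thm_main}
Let $X$ be an unbounded cable system satisfying \VD{} and \UHK. There are constants such that the following holds for all $t>0$ and $x,y\in X$, where $y$ is not a vertex.
\begin{enumerate}[(1)]
\item If $f\in L^2(X)\setminus\{0\}$ and $0\le f\le A$, then
$$|\nabla\log P_tf(y)|\le\frac{C}{G(y,t/L)},\qquad\text{where }L=\log\frac{eA}{P_tf(y)}.$$
\item The heat kernel satisfies
$$|\nabla_y\log p_t(x,y)|\le\frac{C}{G(y,t/L)},\qquad\text{where }L=\log\Big(e+\frac1{V_t(x)p_t(x,y)}\Big).$$
\item The heat kernel satisfies
$$|\nabla_yp_t(x,y)|\le\frac{C}{G(y,t)V_t(x)}e^{-c\Upsilon(d(x,y),t)}.$$
\end{enumerate}
In particular, \eqref{eqn_GHK} holds.
\end{mythm}

\begin{myrmk}
On the real line, $G(y,t)=\sqrt t$ and part (1) is a form of \eqref{eqn_Ham}. Under \VP{} and for $t\ge1$, the factor in front of the exponential in part (3) is of order
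$$\frac1t\ \text{ if }\alpha<\beta,\qquad\frac1{t\log(1+t)}\ \text{ if }\alpha=\beta,\qquad\frac1{t^{\alpha/\beta}}\ \text{ if }\alpha>\beta.$$
\end{myrmk}

Our second main result concerns the strongly recurrent case. The lower bound assumed in \cite{GY24} turns out to be automatic, and the estimate becomes explicit. Let
$$\Lambda(R,t)=\begin{cases}\dfrac1{\sqrt t}+\dfrac Rt,&\text{if }t<\max\{1,R\},\\[3mm]
\dfrac1{t^{1-\alpha/\beta}}+\Big(\dfrac Rt\Big)^{\frac{\beta-\alpha}{\beta-1}},&\text{if }t\ge\max\{1,R\}.\end{cases}$$

\begin{mythm}\label{thm_rec}
Let $X$ be an unbounded cable system satisfying \VP{} and \UHK{} with $\alpha<\beta$. Then \HK{} holds and, for all $t>0$ and $x,y\in X$, where $y$ is not a vertex,
\begin{equation}\label{eqn_log}
|\nabla_yp_t(x,y)|\le C\Lambda(d(x,y),t)\,p_t(x,y).
\end{equation}
\end{mythm}

Hence, on cable systems, the five conditions proved to be equivalent in \cite[Theorem 2.1]{GY24} all follow from the standing assumptions of that theorem. Unlike \eqref{eqn_old}, the estimate \eqref{eqn_log} has the same time on both sides. On the two examples of \cite{DRY23}, it has the right order at every scale.

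\begin{myprop}\label{prop_sharp}
Let $X$ be a Vicsek cable system or the Sierpi\'nski cable system. There exists $A\ge1$ such that for all $x\in X$, $t>0$ and $R\ge\Psi^{-1}(t)$,
$$\big\||\nabla\log p_t(x,\cdot)|\big\|_{L^\infty(B(x,AR))}\asymp\Lambda(R,t).$$
\end{myprop}

The proof of Theorem \ref{thm_main} has two steps. First, for $0\le f\le1$, we show that $P_tf+e^{-n}$ is a supersolution for $\Delta+\lambda$ with $\lambda\asymp n/t$. To do so, we run the diffusion through $n$ random times and integrate by parts in these times. This device is borrowed from the Malliavin calculus for jump processes, see \cite{CP90}. Second, we touch the supersolution from below by the equilibrium potential of the point $y$, whose slope at $y$ is at most the capacity of $y$. Such comparisons are classical in potential theory, and the H\"older estimate for resolvents in \cite[Theorem 3.40]{B98} is related. For the lower bound in Theorem \ref{thm_rec}, we derive a resistance estimate from \UHK{} by counting level sets, and then conclude as in \cite{BCK05}.

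The method also applies to fractal-like manifolds.

\begin{mythm}\label{thm_mfd}
Let $X$ be a complete connected non-compact Riemannian manifold with Ricci curvature bounded below, satisfying \VD{} and \UHK. Then parts (1)--(3) of Theorem \ref{thm_main} hold, with \eqref{eqn_G} replaced by
$$G(y,t)=2\sqrt t\ \text{ if }t\le1,\qquad G(y,t)=2+\int_1^t\frac{V(y,1)}{V_s(y)}\md s\ \text{ if }t>1.$$
If moreover $V(x,r)\asymp r^\alpha$ for $r\ge1$, where $\alpha<\beta\le\alpha+1$, then \HK{} and \eqref{eqn_log} hold.
\end{mythm}

We finally turn to the quasi-Riesz transform at infinity $\nabla e^{-\Delta}\Delta^{-\veps}$ of Chen \cite{Chen15}. Its $L^p$-boundedness was obtained in \cite[Theorem 1.4]{DRY23} for $\veps<1-\alpha/\beta$, and the endpoint was raised there as a question.

\begin{mycor}\label{cor_Riesz}
Under the assumptions of Theorem \ref{thm_rec}, let $p\in(1,+\infty)$, $p'=p/(p-1)$ and
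$$0<\veps<\veps_p:=1-\frac\alpha\beta+\frac{2\alpha-\beta}{\beta\max\{p,p'\}}.$$
Then $\nabla e^{-\Delta}\Delta^{-\veps}$ is $L^p$-bounded. If $\alpha>1$, this range contains $\veps=1-\alpha/\beta$.
\end{mycor}

Once \eqref{eqn_GHK} is known, this is a routine interpolation, so our contribution lies in the weaker assumptions. For $p\ge2$ and $\beta=\alpha+1$, the number $\veps_p$ is the critical exponent found for Vicsek spaces and trees in \cite{DR24,Fen26,BCC26}. For $p<2$, larger ranges are known, see these papers and \cite{Chen15}.

Section \ref{sec_heat} contains the estimate of the time derivative, and Section \ref{sec_cable} the gradient estimate for supersolutions. Theorems \ref{thm_main} and \ref{thm_rec} are proved in Sections \ref{sec_main} and \ref{sec_rec}. Sections \ref{sec_sharp}, \ref{sec_mfd} and \ref{sec_Riesz} deal with the two examples, manifolds and quasi-Riesz transforms, respectively.

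\section{Heat Equation under an Upper Heat Kernel Bound}\label{sec_heat}

In this section, $(X,d,m)$ is an unbounded cable system or a complete connected non-compact Riemannian manifold, and \VD{} and \UHK{} are assumed. We write $\calE(u,v)=\int_X\nabla u\cdot\nabla v\,\md m$ for the Dirichlet form, $\calF$ for its domain and $\Delta\ge0$ for its generator. Let $\calE_\lambda=\calE+\lambda(\cdot,\cdot)$, where $(\cdot,\cdot)$ is the inner product of $L^2(X)$. The kernel of $P_t=e^{-t\Delta}$ is positive and continuous. Since \VD{} implies polynomial volume growth, we have $P_t1=1$ by \cite[Theorem 4]{Stu94}.

\subsection{Heat Kernel Estimates}

The following facts are standard. The argument for (c) goes back to Davies \cite{Dav97}.

\begin{mylem}\label{lem_std}
Write $\Upsilon=\Upsilon(d(x,y),t)$. The following estimates are uniform in $x,y,t$.
\begin{enumerate}[(a)]
\item For each $c>0$, we have $V_t(y)\lesssim V_t(x)e^{c\Upsilon}$ and $\int_Xe^{-c\Upsilon}m(\md y)\lesssim V_t(x)$. There exists $A_0$ such that $\int_{B(x,A_0\Psi^{-1}(t))}p_t(x,y)m(\md y)\ge3/4$.
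\item $p_t(x,x)\asymp1/V_t(x)$ and $\calE(p_t(x,\cdot),p_t(x,\cdot))\le p_t(x,x)/t$.
\item $|\partial_tp_t(x,y)|\lesssim\frac1{tV_t(x)}e^{-c\Upsilon}$ for some $c>0$.
\end{enumerate}
\end{mylem}

\begin{proof}
By the definition of $\Upsilon$,
\begin{equation}\label{eqn_Ups}
\Upsilon(\Psi^{-1}(t),t)=1,\qquad a\Upsilon(R,t)\le\Upsilon(aR,t)\le a^2\Upsilon(R,t)\quad\text{for }a\ge1.
\end{equation}
Hence $\Upsilon\ge d(x,y)/\Psi^{-1}(t)-1$, and (a) follows from \VD, \UHK{} and $P_t1=1$ by summing over dyadic annuli.

By (a) and the Cauchy--Schwarz inequality, $p_t(x,x)=\|p_{t/2}(x,\cdot)\|_2^2\gtrsim1/V_t(x)$. The energy bound follows from $p_t(x,\cdot)=P_{t/2}p_{t/2}(x,\cdot)$ and the spectral theorem. This gives (b).

The function $\zeta\mapsto(e^{-(\zeta-t/2)\Delta}p_{t/4}(x,\cdot),p_{t/4}(y,\cdot))$ extends $p_\zeta(x,y)$ holomorphically to the disc $|\zeta-t|<t/2$. It is bounded there by $CN$, where $N=(V_t(x)V_t(y))^{-1/2}$. On the real diameter it is bounded by $CNe^{-c\Upsilon}$, by \UHK{} and symmetry. The two-constants theorem in each half-disc gives the latter bound, with a smaller $c$, for $|\zeta-t|\le t/4$. Cauchy's estimate and (a) yield (c).
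\end{proof}

\subsection{The Time Derivative}

Lemma \ref{lem_std} controls $\partial_tu$ by the supremum of a solution $u$. We need to control it by the value of $u$ at the same point and time.

\begin{myprop}\label{prop_time}
There exists $K\ge1$ with the following property. If $0\le f\le1$ and $u(t,\cdot)=P_tf$, then for all integers $n\ge1$, all $t>0$ and all $z_0\in X$,
$$|\partial_tu(t,z_0)|\le\frac{Kn}{t}\big(u(t,z_0)+e^{-n}\big).$$
\end{myprop}

\begin{proof}
Let $\tau=t/(4n)$ and $I=[\tau,2\tau]$. The function $\eta(s)=4\tau^{-2}\min\{s-\tau,2\tau-s\}$ is a probability density on $I$ which vanishes at both endpoints. Put $q(s,z,w)=\eta(s)p_s(z,w)$. By \UHK{} and Lemma \ref{lem_std}, for a.e.\ $s\in I$,
$$|\partial_sq(s,z,w)|\le\frac{H(z,w)}{\tau},\qquad\text{where }H(z,w)=\frac{C}{\tau V_\tau(z)}e^{-c\Upsilon(d(z,w),\tau)}.$$
By the same lemma, there is $M$, independent of $\tau$, $z$ and $f$, such that
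$$\int_I\int_XH(z,w)\,m(\md w)\,\md s\le M,\qquad\|\partial_tu(\sigma,\cdot)\|_\infty\le\frac M\sigma\quad\text{for all }\sigma>0.$$
Define $\delta$ by $\delta M=(2e)^{-2}$, and let $\phi=\min\{1,q/(\delta H)\}$. This function is Lipschitz in $s$, and
\begin{equation}\label{eqn_phi}
|\partial_s\phi|\le\frac1{\delta\tau},\qquad\phi\,|\partial_sq|\le\frac q{\delta\tau},\qquad\sup_z\int_I\int_Xq\,1_{\{\phi<1\}}\,m(\md w)\,\md s\le(2e)^{-2}.
\end{equation}
The last inequality holds because $q<\delta H$ wherever $\phi<1$.

Equip $\Omega=(I\times X)^n$ with the product measure and with coordinates $(s_i,z_i)_{1\le i\le n}$. On $\Omega$, let
$$Q=\prod_{i=1}^nq(s_i,z_{i-1},z_i),\qquad U=u\Big(t-\sum_is_i,z_n\Big),\qquad\dot U=(\partial_tu)\Big(t-\sum_is_i,z_n\Big).$$
Then $Q$ is a probability density, and $|\dot U|\le2M/t$ since $\sum_is_i\le t/2$. By the semi-group property, $u(t',z_0)=\int_\Omega Q\,u(t'-\sum_is_i,z_n)$ for all $t'>t/2$. Keeping $\tau$ fixed and differentiating at $t'=t$, we get
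$$u(t,z_0)=\int_\Omega QU,\qquad\partial_tu(t,z_0)=\int_\Omega Q\dot U.$$

Observe that $\dot U=-\partial_{s_i}U$ for \emph{every} $i$. We spread the derivative over the steps at which $\phi$ is not small. Let
$$\phi_i=\phi(s_i,z_{i-1},z_i),\qquad S=\sum_{i=1}^n\phi_i,\qquad\chi_i=\frac{\phi_i}{\max\{S,n/2\}}.$$
Then $0\le\chi_i\le2\phi_i/n$. Among $\phi_1,\ldots,\phi_n$, only $\phi_i$ depends on $s_i$. For every $b\ge0$, the map $a\mapsto a/\max\{a+b,n/2\}$ is $(2/n)$-Lipschitz on $[0,1]$. The first two inequalities in \eqref{eqn_phi} therefore give
$$|\partial_{s_i}(\chi_iQ)|\le\frac4{n\delta\tau}Q.$$
As a function of $s_i$, the product $\chi_iQ$ is Lipschitz and vanishes at the endpoints of $I$. We integrate by parts and use $U\ge0$:
\begin{equation}\label{eqn_good}
\Big|\sum_{i=1}^n\int_\Omega\chi_iQ\dot U\Big|=\Big|\sum_{i=1}^n\int_\Omega\partial_{s_i}(\chi_iQ)\,U\Big|\le\frac4{\delta\tau}\int_\Omega QU=\frac{16n}{\delta t}u(t,z_0).
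\end{equation}

The remaining weight satisfies $0\le1-\sum_i\chi_i\le1_{\{S<n/2\}}$. If $S<n/2$, then $\phi_i<1$ for more than $n/2$ indices. For a fixed set $J$ of indices, integrate successively in $(s_n,z_n),\ldots,(s_1,z_1)$. The third inequality in \eqref{eqn_phi} gives $\int_\Omega Q\prod_{i\in J}1_{\{\phi_i<1\}}\le(2e)^{-2\#J}$. There are at most $2^n$ sets $J$, hence
\begin{equation}\label{eqn_bad}
\Big|\int_\Omega\Big(1-\sum_i\chi_i\Big)Q\dot U\Big|\le\frac{2M}t\,2^n(2e)^{-n}=\frac{2M}te^{-n}.
\end{equation}
Adding \eqref{eqn_good} and \eqref{eqn_bad} completes the proof.
\end{proof}

\subsection{Supersolutions}

Let $\lambda>0$. By a \emph{$\lambda$-supersolution} we mean a function $v=u+a$, where $u\ge0$ is in the domain of $\Delta$, $a>0$ is a constant, and $\Delta u+\lambda v\ge0$ a.e. We use the maximum principle in the following form.

\begin{mylem}\label{lem_comp}
Let $v$ be a $\lambda$-supersolution and $\psi\in\calF$. Then $w=(\psi-v)^+\in\calF$. If $\calE_\lambda(\psi,w)=0$, then $\psi\le v$.
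\end{mylem}

\begin{proof}
Since $a>0$, the function $w=(\psi-u-a)^+$ belongs to $\calF\cap L^1(X)$. Under the assumption,
$$\calE_\lambda(w,w)=\calE(\psi-u,w)+\lambda\int_X(\psi-v)w\,\md m=\calE_\lambda(\psi,w)-\int_X(\Delta u+\lambda v)w\,\md m\le0.\qedhere$$
\end{proof}

\section{Gradients of Supersolutions on Cable Systems}\label{sec_cable}

As in \cite[Section 3]{DRY23}, an unbounded cable system $X$ is built from an infinite connected graph of bounded degree by identifying each edge with a copy of $[0,1]$, called a cable. It carries the path metric $d$ and the length measure $m$, and $\nabla$ is the derivative along cables. The space $\calF$ consists of the continuous functions $u$ which are absolutely continuous on cables and satisfy $\calE_1(u,u)<+\infty$. The Sobolev inequality on $[0,1]$ gives $\|u\|_\infty^2\le2\calE_1(u,u)$. If $u$ is in the domain of $\Delta$, then $u$ is $C^1$ on each closed cable, $\Delta u=-u''$ there, and the outgoing derivatives at each vertex add up to zero.

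Fix $y\in X$ and $\lambda>0$. Evaluation at $y$ is continuous on $\calF$, so there is a unique $g\in\calF$ with $\calE_\lambda(g,\varphi)=\varphi(y)$ for all $\varphi\in\calF$. It is the resolvent kernel
$$g=g_\lambda(y,\cdot)=\int_0^{+\infty}e^{-\lambda s}p_s(y,\cdot)\,\md s.$$
The next result takes the place of the reverse H\"older inequality. Neither its proof nor that of Lemma \ref{lem_comp} uses \VD{} or \UHK.

\begin{myprop}\label{prop_barrier}
Let $v$ be a $\lambda$-supersolution on an unbounded cable system. If $y$ is not a vertex, then
$$|\nabla v(y)|\le\frac{v(y)}{g_\lambda(y,y)}.$$
\end{myprop}

\begin{proof}
Let $\kappa=1/g_\lambda(y,y)$ and $h=\kappa g_\lambda(y,\cdot)$. Then $h(y)=1$ and
\begin{equation}\label{eqn_h}
\calE_\lambda(h,\varphi)=\kappa\varphi(y)\quad\text{for all }\varphi\in\calF.
\end{equation}
Thus $h$ is the unique minimizer of $\calE_\lambda(\varphi,\varphi)$ subject to $\varphi(y)=1$. Comparing it with $\min\{h,1\}$, we see that $h\le1$.

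Orient the cable containing $y$, and use \eqref{eqn_h} with test functions supported inside this cable. We find that $h''=\lambda h$ on either side of $y$, and that $h'(y-)-h'(y+)=\kappa$. Since $h$ is maximal at $y$, we have $h'(y+)\le0\le h'(y-)$. Hence both one-sided derivatives lie in $[-\kappa,\kappa]$.

The function $(v(y)h-v)^+$ vanishes at $y$. By \eqref{eqn_h} and Lemma \ref{lem_comp}, we get $v\ge v(y)h$ on $X$, with equality at $y$. As $v$ is differentiable at $y$,
$$-\kappa v(y)\le v(y)h'(y+)\le v'(y)\le v(y)h'(y-)\le\kappa v(y).\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_main}

The function $G(y,\cdot)$ is finite because $V(y,r)\ge r$. It is increasing and concave, and it vanishes at $0$. Hence
\begin{equation}\label{eqn_conc}
G(y,t/a)\ge G(y,t)/a\quad\text{for }a\ge1.
\end{equation}
By Lemma \ref{lem_std}(b), $g_\lambda(y,y)\ge e^{-1}\int_0^{1/\lambda}p_s(y,y)\,\md s\gtrsim G(y,1/\lambda)$. By Proposition \ref{prop_barrier}, every $\lambda$-supersolution therefore satisfies
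\begin{equation}\label{eqn_super}
|\nabla v(y)|\lesssim\frac{v(y)}{G(y,1/\lambda)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_main}]
For part (1), we may take $A=1$. Fix $t$ and $y$, and let
$$n=\lceil L\rceil\le2L,\qquad\lambda=Kn/t,\qquad v=P_tf+e^{-n}.$$
Proposition \ref{prop_time} gives $|\Delta P_tf|\le\lambda v$ on the whole of $X$, so $v$ is a $\lambda$-supersolution. The choice of $n$ ensures that $v(y)\le2P_tf(y)$. By \eqref{eqn_super} and \eqref{eqn_conc},
$$|\nabla P_tf(y)|\lesssim\frac{P_tf(y)}{G(y,t/(2KL))}\le\frac{2K\,P_tf(y)}{G(y,t/L)}.$$
We have also obtained $|\partial_tP_tf(y)|\le4KL\,P_tf(y)/t$.

For part (2), apply part (1) at time $t/2$ to $f=p_{t/2}(x,\cdot)$, with $A=C/V_t(x)$. With $L$ as in part (2), we have $\log(eA/p_t(x,y))\lesssim L$, and the claim follows from \eqref{eqn_conc}. In the same way,
\begin{equation}\label{eqn_logtime}
|\partial_tp_t(x,y)|\lesssim\frac Lt\,p_t(x,y).
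\end{equation}

For part (3), put $\sigma=V_t(x)p_t(x,y)$. By \UHK, $\sigma\le Ce^{-c\Upsilon(d(x,y),t)}\le C$. Part (2) and \eqref{eqn_conc} give
$$|\nabla_yp_t(x,y)|\lesssim\frac{\sigma\log(e+1/\sigma)}{G(y,t)V_t(x)}\lesssim\frac{\sqrt\sigma}{G(y,t)V_t(x)},$$
as required. Finally, $G(y,t)\ge t/V_t(y)$, and Lemma \ref{lem_std}(a) allows us to absorb $V_t(y)/V_t(x)$ in the exponential. This proves \eqref{eqn_GHK}.
\end{proof}

\section{Proof of Theorem \ref{thm_rec}}\label{sec_rec}

In this section, $X$ is a cable system satisfying \VP{} and \UHK{} with $\alpha<\beta$. Put $\theta=1-\alpha/\beta$. Since $2\le\beta\le\alpha+1$, we have $0<\theta\le1/2$. The following resistance estimate is usually deduced from a Poincar\'e inequality, which is not among our assumptions.

\begin{myprop}\label{prop_Morrey}
If $f\in\calF$ and $d(x,y)\le r$, then
$$|f(x)-f(y)|^2\lesssim\frac{\Psi(r)}{\Phi(r)}\calE(f,f).$$
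\end{myprop}

\begin{proof}
We may assume that $\calE(f,f)>0$. Let $t=\Psi(r)$ and $z\in X$. The function $F=|f-f(z)|-|f(z)|$ is a normal contraction of $f$, so $F\in\calF$ and $\calE(F,F)\le\calE(f,f)$. We have $\partial_sP_sF(z)=-\calE(F,p_s(z,\cdot))$, and $P_sF(z)\to F(z)$ as $s\downarrow0$. Using $P_t1=1$ and Lemma \ref{lem_std}(b), we get
\begin{equation}\label{eqn_mean}
\int_Xp_t(z,w)|f(w)-f(z)|\,m(\md w)=P_tF(z)-F(z)\lesssim\calE(f,f)^{1/2}\int_0^t\frac{\md s}{\sqrt{sV_s(z)}}.
\end{equation}
The last integrand is comparable to $s^{-3/4}$ for $s<1$, and to $s^{-1+\theta/2}$ for $s\ge1$. As $\theta>0$, the left side of \eqref{eqn_mean} is at most
$$\delta:=C_1\Big(\frac{\Psi(r)}{\Phi(r)}\calE(f,f)\Big)^{1/2},$$
for every $z$. Let
$$E_z=\{w\in B(z,A_0r):|f(w)-f(z)|\le4\delta\}.$$
Markov's inequality and Lemma \ref{lem_std}(a) give $\int_{E_z}p_t(z,w)\,m(\md w)\ge1/2$. Since $p_t\lesssim1/\Phi(r)$, it follows that $m(E_z)\gtrsim\Phi(r)$.

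Suppose that $|f(x)-f(y)|\ge9N\delta$ for an integer $N$. By the intermediate value theorem, a geodesic from $x$ to $y$ contains points $z_0,\ldots,z_N$ with $|f(z_i)-f(z_j)|\ge9\delta$ for $i\ne j$. The sets $E_{z_i}$ are disjoint and lie in $B(x,(A_0+1)r)$. By \VP, $N$ is bounded by a constant. Hence $|f(x)-f(y)|\lesssim\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_rec}]
Let $r=\Psi^{-1}(t)$, $\veps\in(0,1)$ and $d(x,y)\le\veps r$. We have $(\Psi/\Phi)(\veps r)\le\veps^{\beta-\alpha}(\Psi/\Phi)(r)$. Proposition \ref{prop_Morrey} and Lemma \ref{lem_std}(b) give
$$|p_t(x,x)-p_t(x,y)|^2\lesssim\veps^{\beta-\alpha}\frac{t}{\Phi(r)}\cdot\frac{p_t(x,x)}t\lesssim\veps^{\beta-\alpha}p_t(x,x)^2.$$
Fixing $\veps$ small enough, we obtain
\begin{equation}\label{eqn_NLE}
p_t(x,y)\gtrsim\frac1{V_t(x)}\quad\text{whenever }d(x,y)\le\veps\Psi^{-1}(t).
\end{equation}

The usual chaining argument now applies. For arbitrary $x,y,t$, the definition of $\Upsilon$ provides an integer $n\asymp1+\Upsilon(d(x,y),t)$ with $d(x,y)/n\le\frac\veps3\Psi^{-1}(t/n)$. Divide a geodesic from $x$ to $y$ into $n$ equal parts, and restrict the Chapman--Kolmogorov integral to the balls of radius $\frac\veps3\Psi^{-1}(t/n)$ about the division points. Then \eqref{eqn_NLE} and \VD{} give $p_t(x,y)\ge c^n/V_{t/n}(x)\ge c^n/V_t(x)$. This is \HK.

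It follows that $L\asymp1+\Upsilon(d(x,y),t)$ in Theorem \ref{thm_main}(2). By \VP, $G(y,s)\asymp s^{1/2}$ for $s\le1$ and $G(y,s)\asymp s^\theta$ for $s\ge1$. Moreover,
$$\frac{1+\Upsilon(R,t)}t\asymp\begin{cases}t^{-1}+(R/t)^2\ge1,&\text{if }t<\max\{1,R\},\\ t^{-1}+(R/t)^{\beta/(\beta-1)}\le2,&\text{if }t\ge\max\{1,R\}.\end{cases}$$
Therefore
\begin{equation}\label{eqn_Lambda}
G\Big(y,\frac t{1+\Upsilon(R,t)}\Big)^{-1}\asymp\Lambda(R,t),
\end{equation}
and \eqref{eqn_log} follows.
\end{proof}

\section{The Vicsek and the Sierpi\'nski Cable Systems}\label{sec_sharp}

These cable systems satisfy \VP{} and \HK, see \cite[Section 3]{DRY23}. For the Vicsek ones, the only further property we use is $\beta=\alpha+1$.

For the Sierpi\'nski one, $2^\alpha=3$ and $2^\beta=5$. It is the union of the sets $W_k\subseteq\mathbb R^2$, where $W_0$ is the boundary of a unit equilateral triangle with corners $q_1=0,q_2,q_3$, and $W_{k+1}=\bigcup_{i=1}^3(W_k+2^kq_i)$. For each $k$, it is thus a union of translates of $W_k$, called $k$-skeletons, which meet only at their corners. A $k$-skeleton has measure $3^{k+1}$ and diameter at most $2^{k+1}$, and its corners are at distance $2^k$ from each other.

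\begin{proof}[Proof of Proposition \ref{prop_sharp}]
For any fixed $A$, the upper bound follows from \eqref{eqn_log} and \eqref{eqn_Lambda}, together with \eqref{eqn_Ups} and \eqref{eqn_conc}.

For the lower bound, let $u=p_t(x,\cdot)$ and $\rho=R/\Upsilon(R,t)$. Since $\Upsilon(R,t)\ge1$, we have $\rho\le R$. Considering the cases $R\le t$ and $R>t$, one checks that $\Psi(\rho)=t/\Upsilon(R,t)$. Hence \eqref{eqn_Lambda} becomes $\Lambda(R,t)\asymp\Phi(\rho)/\Psi(\rho)$.

By \HK{} and \eqref{eqn_Ups}, there is a constant $A_1\ge2$ such that
\begin{equation}\label{eqn_drop}
\log u(x')-\log u(z')\ge\Upsilon(R,t)=\frac R\rho\quad\text{if }d(x,x')\le R\text{ and }d(x,z')\ge(A_1-1)R.
\end{equation}
Let $A=A_1+5$, and choose $z$ with $d(x,z)=A_1R$. Integration along a geodesic from $x$ to $z$ gives $\||\nabla\log u|\|_{L^\infty(B(x,AR))}\ge1/(A_1\rho)$. This settles the Vicsek case, where $\Phi(\rho)/\Psi(\rho)=1/\rho$. It also settles the Sierpi\'nski case for $\rho\le1/\veps$, where $\veps\in(0,1/2)$ is a small constant to be fixed.

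Now let $X$ be the Sierpi\'nski cable system and $\rho>1/\veps$. Choose $k\ge0$ with $\xi:=2^k/\rho\in(\veps/2,\veps]$. The constants below do not depend on $\veps$ until it is fixed. Let $x',z'$ be corners of $k$-skeletons containing $x,z$, respectively. They satisfy the conditions in \eqref{eqn_drop}. A geodesic from $x'$ to $z'$ crosses at most $(A_1+2)R/2^k$ skeletons from corner to corner, and all of them lie in $B(x,AR)$. By \eqref{eqn_drop}, $\log u$ varies by at least $\xi/(A_1+2)$ between two corners of one such skeleton $W$. Label the corners of $W$ so that $u(a)\ge u(b')\ge u(b)$. Then
\begin{equation}\label{eqn_gap}
2u(a)-u(b)-u(b')\ge u(a)-u(b)\ge c\,\xi\,u(a).
\end{equation}
By \eqref{eqn_logtime} and \HK, we have $|\Delta u|\lesssim\rho^{-\beta}u=\xi^\beta5^{-k}u$ on $B(x,AR)$. Hence
\begin{equation}\label{eqn_err}
\int_W|\Delta u|\,\md m\lesssim\xi^\beta\Big(\frac35\Big)^k\max_Wu.
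\end{equation}

The function $w=(u-u(a))^+1_W$ vanishes at the corners of $W$, so it belongs to $\calF$, and $\calE(w,w)=\int_Ww\,\Delta u\,\md m$. Proposition \ref{prop_Morrey} gives $\|w\|_\infty^2\lesssim(5/3)^k\calE(w,w)$. With \eqref{eqn_err}, we get $\|w\|_\infty\lesssim\xi^\beta\max_Wu$. If $\veps$ is small, it follows that $\max_Wu\le2u(a)$.

Let $h$ be harmonic in $W\setminus\{a,b,b'\}$, with $h(a)=1$ and $h(b)=h(b')=0$. Then $0\le h\le1$. By the $\frac25$-$\frac25$-$\frac15$ rule (\cite[Example 3.2.6]{Kig01}) and induction, $h=1-(3/5)^k$ at the two vertices of $W$ adjacent to $a$. The outward flux of $h$ is thus $2(3/5)^k$ at $a$. By symmetry, it is $-(3/5)^k$ at $b$ and at $b'$. Integrating $\int_W\nabla u\cdot\nabla h\,\md m$ by parts in the two possible ways, we find
$$\Big(\frac35\Big)^k\big(2u(a)-u(b)-u(b')\big)=\int_Wh\,\Delta u\,\md m-\nabla_1u(a)-\nabla_2u(a),$$
where $\nabla_1,\nabla_2$ are the derivatives along the two cables of $W$ leaving $a$. By \eqref{eqn_gap} and \eqref{eqn_err},
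$$|\nabla_1u(a)|+|\nabla_2u(a)|\ge(c\,\xi-C\xi^\beta)\Big(\frac35\Big)^ku(a).$$
Fix $\veps$ so small that also $C\veps^{\beta-1}\le c/2$. Since $(3/5)^k\ge\rho^{\alpha-\beta}$, one of the two derivatives of $\log u$ at $a$ has modulus at least $(c\veps/8)\,\Phi(\rho)/\Psi(\rho)$. As $\log u$ is $C^1$ on closed cables, the lower bound follows.
\end{proof}

\section{Proof of Theorem \ref{thm_mfd}}\label{sec_mfd}

We use two known local estimates, whose constants depend only on the dimension and the lower Ricci bound. Let $r\le1$ and $w\in C^2(B(z,r))$. First, by \cite{CTT18} and rescaling,
$$|\nabla w(z)|\lesssim r^{-1}\sup_{B(z,r/2)}|w|+r\sup_{B(z,r/2)}|\Delta w|.$$
Second, if $w>0$ and $|\Delta w|\le r^{-2}w$, then $\sup_{B(z,r/2)}w\lesssim w(z)$. This is the Harnack inequality with a bounded potential, see \cite[Section 5]{Sal92}. Combining them,
\begin{equation}\label{eqn_loc}
w>0\text{ and }|\Delta w|\le r^{-2}w\text{ in }B(z,r)\quad\Longrightarrow\quad|\nabla\log w(z)|\lesssim1/r.
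\end{equation}
Taking $r=1/2$ and integrating along geodesics, we get, for $j=1,2$,
\begin{equation}\label{eqn_Har}
w>0\text{ and }|\Delta w|\le4w\text{ in }B(y,j+1)\quad\Longrightarrow\quad\sup_{B(y,j)}w\lesssim\inf_{B(y,j)}w.
\end{equation}

\begin{proof}[Proof of the first assertion]
The new function $G(y,\cdot)$ is again increasing and concave. The proof in Section \ref{sec_main} therefore applies, provided that \eqref{eqn_super} holds for smooth $\lambda$-supersolutions with $|\Delta v|\le\lambda v$. For $\lambda\ge1$, this is \eqref{eqn_loc} with $r=\lambda^{-1/2}$. For $\lambda<1$, we adapt Proposition \ref{prop_barrier}, replacing the point $y$ by $D=\overline{B(y,1)}$.

Take a smooth function $\mu$ with $1_{B(y,1/2)}\le\mu\le1_D$, and let $g=(\lambda+\Delta)^{-1}\mu$ and $N=\max_Dg$. Then $0\le\lambda g\le1$, so $|\Delta g|\le1$ and $\lambda\le1/N$. Testing the equation for $g$ with $(g-N)^+$ shows that $g\le N$ on $X$. The function $N-g+1$ is at least $1$, and equals $1$ somewhere in $D$. By \eqref{eqn_Har}, we obtain $g\ge N-C_1$ on $B(y,2)$.

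Let $b=\min_Dv$. The function $(bg/N-v)^+$ vanishes on the support of $\mu$, so Lemma \ref{lem_comp} gives $v\ge bg/N$. Hence, on $B(y,2)$,
$$w:=v-b+\frac{(C_1+1)b}N\ge\frac bN>0,\qquad|\Delta w|\le\lambda v\le\lambda w+\lambda b\le2w.$$
By \eqref{eqn_loc} and \eqref{eqn_Har},
$$|\nabla v(y)|=|\nabla w(y)|\lesssim w(y)\lesssim\min_Dw=\frac{(C_1+1)b}N\lesssim\frac{v(y)}N.$$

It remains to bound $N$ from below. By Lemma \ref{lem_std}(a), the integral of $P_{s/2}\mu$ over $B(y,1+A_0\Psi^{-1}(s))$ is at least $\frac34\|\mu\|_1$. By the Cauchy--Schwarz inequality and \VD,
$$N\|\mu\|_1\ge(g,\mu)=\int_0^{+\infty}e^{-\lambda s}\|P_{s/2}\mu\|_2^2\,\md s\gtrsim\|\mu\|_1^2\int_0^{1/\lambda}\frac{\md s}{V_{\max\{1,s\}}(y)}.$$
Since $\|\mu\|_1\asymp V(y,1)$, we conclude that $N\gtrsim G(y,1/\lambda)$.
\end{proof}

\begin{proof}[Proof of the second assertion]
Here $G(y,s)\asymp s^{1/2}$ for $s\le1$ and $G(y,s)\asymp s^\theta$ for $s\ge1$, as in Section \ref{sec_rec}. So it is enough to prove \eqref{eqn_NLE}.

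Let $t\ge1$ and $f=p_t(x,\cdot)$. By the first assertion, $\||\nabla f|\|_\infty\lesssim1/t$. We repeat the proof of Proposition \ref{prop_Morrey} for this $f$ and for $r\ge1$, with one change. In \eqref{eqn_mean}, the contribution of the times $s\le1$ is now estimated by
$$P_1F(z)-F(z)\le\||\nabla f|\|_\infty\int_Xp_1(z,w)d(z,w)\,m(\md w)\lesssim\frac1t.$$
This yields $|f(x)-f(y)|\lesssim r^{(\beta-\alpha)/2}\calE(f,f)^{1/2}+1/t$ for $d(x,y)\le r$. If $r=\veps t^{1/\beta}\ge1$, Lemma \ref{lem_std}(b) gives
$$|p_t(x,x)-p_t(x,y)|\lesssim\big(\veps^{(\beta-\alpha)/2}+t^{-\theta}\big)p_t(x,x).$$
Choosing first $\veps$ small and then $T$ large, we get \eqref{eqn_NLE} for $t\ge T$. For $t\le T$ and $d(x,y)\le\sqrt t$, the parabolic Harnack inequality of \cite{LY86} gives $p_t(x,y)\gtrsim p_{t/2}(x,x)$, with a constant depending on $T$. Thus \eqref{eqn_NLE} holds for all $t$.
\end{proof}

\section{Proof of the \texorpdfstring{$L^p$}{Lp}-Boundedness of Quasi-Riesz Transforms at Infinity}\label{sec_Riesz}

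\begin{proof}[Proof of Corollary \ref{cor_Riesz}]
Let $t\ge1$. By \eqref{eqn_GHK}, Lemma \ref{lem_std}(a) and \VP, the integral of $|\nabla_yp_t(x,y)|$ in either variable is at most $Ct^{-\theta}$. Hence $\nabla P_t$ has norm at most $Ct^{-\theta}$ on $L^1$ and on $L^\infty$. Its norm on $L^2$ is at most $t^{-1/2}$. By the Riesz--Thorin theorem, $\|\nabla P_t\|_{p\to p}\lesssim t^{-\veps_p}$. As in \cite[Section 6]{DRY23}, we conclude that, for $0<\veps<\veps_p$,
$$\|\nabla e^{-\Delta}\Delta^{-\veps}\|_{p\to p}\le\frac1{\Gamma(\veps)}\int_0^{+\infty}\|\nabla P_{1+t}\|_{p\to p}\,t^{\veps-1}\,\md t<+\infty.$$
If $\alpha>1$, then $2\alpha>\alpha+1\ge\beta$, so that $\veps_p>1-\alpha/\beta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B98} M.~T. Barlow. Diffusions on fractals. In {\em Lectures on probability theory and statistics (Saint-Flour, 1995)}, pages 1--121. Springer, 1998.

\bibitem{BCK05} M.~T. Barlow, T.~Coulhon, and T.~Kumagai. Characterization of sub-Gaussian heat kernel estimates on strongly recurrent graphs. {\em Comm. Pure Appl. Math.}, 58:1642--1677, 2005.

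\bibitem{BCC26} F.~Baudoin, A.~Chen, and L.~Chen. Riesz transform on Ahlfors regular metric trees. arXiv:2609.33858, 2026.

\bibitem{BC24} F.~Baudoin and L.~Chen. Heat kernel gradient estimates for the Vicsek set. {\em Math. Nachr.}, 297, 2024.

\bibitem{CP90} E.~A. Carlen and \'E.~Pardoux. Differential calculus and integration by parts on Poisson space. In {\em Stochastics, algebra and analysis in classical and quantum dynamics}, pages 63--73. Kluwer, 1990.

\bibitem{Chen15} L.~Chen. Sub-Gaussian heat kernel estimates and quasi Riesz transforms for $1\le p\le2$. {\em Publ. Mat.}, 59:313--338, 2015.

\bibitem{CTT18} L.-J. Cheng, A.~Thalmaier, and J.~Thompson. Quantitative $C^1$-estimates by Bismut formulae. {\em J. Math. Anal. Appl.}, 465:803--813, 2018.

\bibitem{CJKS20} T.~Coulhon, R.~Jiang, P.~Koskela, and A.~Sikora. Gradient estimates for heat kernels and harmonic functions. {\em J. Funct. Anal.}, 278:108398, 2020.

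\bibitem{Dav97} E.~B. Davies. Non-Gaussian aspects of heat kernel behaviour. {\em J. London Math. Soc.}, 55:105--125, 1997.

\bibitem{DR24} B.~Devyver and E.~Russ. Reverse inequalities for quasi-Riesz transform on the Vicsek cable system. arXiv:2403.02779, 2024.

\bibitem{DRY23} B.~Devyver, E.~Russ, and M.~Yang. Gradient estimate for the heat kernel on some fractal-like cable systems and quasi-Riesz transforms. {\em Int. Math. Res. Not.}, 2023(18):15537--15583, 2023. Numbering as in arXiv:2103.10181.

\bibitem{Fen26} J.~Feneuil. Reverse inequalities for super-Riesz transforms on graphs with a slow diffusion. arXiv:2606.05475, 2026.

\bibitem{GS26} J.~Gao and Y.~Song. The H\"older regularity of harmonic function on bounded and unbounded p.c.f self-similar sets. arXiv:2603.00659, 2026.

\bibitem{GY24} J.~Gao and M.~Yang. H\"older regularity of harmonic functions on metric measure spaces. arXiv:2407.20789, 2024.

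\bibitem{Ham93} R.~S. Hamilton. A matrix Harnack estimate for the heat equation. {\em Comm. Anal. Geom.}, 1:113--126, 1993.

\bibitem{Kig01} J.~Kigami. {\em Analysis on fractals}. Cambridge University Press, 2001.

\bibitem{Kot07} B.~L. Kotschwar. Hamilton's gradient estimate for the heat kernel on complete manifolds. {\em Proc. Amer. Math. Soc.}, 135:3013--3019, 2007.

\bibitem{LY86} P.~Li and S.~T. Yau. On the parabolic kernel of the Schr\"odinger operator. {\em Acta Math.}, 156:153--201, 1986.

\bibitem{LYD26} {\em Li-Yau inequalities on Dirichlet spaces}. Preprint, arXiv:2612.09973, 2026.

\bibitem{Sal92} L.~Saloff-Coste. Uniformly elliptic operators on Riemannian manifolds. {\em J. Differential Geom.}, 36:417--450, 1992.

\bibitem{Stu94} K.-T. Sturm. Analysis on local Dirichlet spaces. I. Recurrence, conservativeness and $L^p$-Liouville properties. {\em J. Reine Angew. Math.}, 456:173--196, 1994.

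\end{thebibliography}

\end{document}
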